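\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{Curvature and finiteness properties of interval groups\\
related to finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interval group of a Coxeter element in a finite Coxeter group is a Garside
group, and the interval complex is a classifying space for it. We show that
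both statements fail for quasi-Coxeter elements, for reasons that do not depend
on the presentation. For every proper quasi-Coxeter element of simply laced type
outside the classes $D_n(a_1)$, $E_6(a_1)$, $E_6(a_2)$, $E_7(a_1)$ and
$E_8(a_1)$, the interval group is not a Garside group. Indeed, it has no proper
cobounded action on an injective metric space or on a complete CAT(0) space.

We also exhibit quasi-Coxeter elements of types $H_4$ and $E_8$ whose interval
groups are not of type $\FP_3$ and $\FP_8$, respectively. These groups have no
finite classifying space at all. This answers in the negative the $K(\pi,1)$
question of Baumeister, Holt, Neaime and Rees.
\end{abstract}

\noindent{\small 2020 MSC: 20F55, 20F36, 20F65, 20J05.\\
Keywords and phrases: quasi-Coxeter elements, interval groups, Garside groups,
finiteness properties, injective metric spaces, Burau representation.}

{\small\tableofcontents}

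\section{Introduction}

Let $W$ be a finite Coxeter group and $w\in W$. The interval $[1,w]$ in the
absolute order defines an interval group $G([1,w])$, which is the fundamental
group of a finite complex $K_w$, the interval complex. If $w$ is a Coxeter
element, then $[1,w]$ is a lattice, $G([1,w])$ is a Garside group isomorphic to
the Artin group, and $K_w$ is aspherical \cite{Bessis,BW08}.

Baumeister, Holt, Neaime and Rees \cite{BNR,BHNR} studied these groups for
proper quasi-Coxeter elements. They found presentations based on Carter
diagrams, compared the groups with Artin groups, and showed that the interval is
almost never a lattice. The failure of the lattice property does not in itself
say much about the group. Many affine Coxeter elements have intervals that are
not lattices, and their interval complexes are nevertheless aspherical
\cite{MS,PS}.

Two basic questions were thus left open. The first is whether $G([1,w])$ is a
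Garside group, possibly for another generating set. Baumeister, Paris and Rees
\cite{BPR} list it as one of two central questions on interval groups, and
record that it is open in type $D_n$. The second is whether $K_w$ is a
classifying space \cite[Section~4, Question~(f)]{BHNR}. The closest earlier
result is due to Cainelli, Paolini and Zaccaria \cite{CPZ}: the interval
\emph{monoid} of a proper quasi-Coxeter element is not cancellative in types
$D_n$ ($n\geq5$), $E_6$, $E_7$ and $E_8$. That result decides neither question.

We answer both questions negatively. We use Carter's names for the conjugacy
classes \cite{Carter}; the class $D_n(a_{m-1})$ has the diagram $\Delta_{m,n}$
of \cite{BHNR}.

\begin{mainthm}\label{ThmA}
Let $w$ be a quasi-Coxeter element in one of the classes
\[
D_n(a_{m-1})\ \ (3\leq m\leq n/2),\qquad E_7(a_i)\ \ (2\leq i\leq4),\qquad
E_8(a_i)\ \ (2\leq i\leq 8).
\]
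Let $H$ be any group and $\Gamma$ a subgroup of finite index in
$G([1,w])\times H$. Then $\Gamma$ has no proper cobounded action by isometries
on an injective metric space or on a complete {\rm CAT(0)} space. In particular,
$G([1,w])$ is not a Garside group, a Helly group, a hierarchically hyperbolic
group or a {\rm CAT(0)} group.
\end{mainthm}

The last sentence follows from the first because Garside groups are Helly
\cite{HO}, and both Helly groups \cite{CCGHO} and hierarchically hyperbolic
groups \cite{HHP} act properly and coboundedly on injective spaces. The factor
$H$ shows that one cannot obtain a Garside group by adding copies of $\Z$.

The main result of Section~\ref{SecFinite} is the following.

\begin{mainthm}\label{ThmB}
Let $W$ be of type $H_4$ or $E_8$, and let $w\in W$ satisfy $w^2-w+1=0$ in the
reflection representation. Such elements form one class of proper quasi-Coxeter
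elements, which in type $E_8$ is $E_8(a_8)$.
\begin{itemize}
\item[(a)] In type $H_4$, the group $G([1,w])$ is not of type $\FP_3$.
\item[(b)] In type $E_8$, the group $G([1,w])$ is not of type $\FP_8$.
\end{itemize}
In both cases $G([1,w])$ has no classifying space with finite skeleta, and $K_w$
is not aspherical.
\end{mainthm}

So these two groups are not automatic \cite[Theorem~10.2.6]{ECHLPT}. In type
$H_4$, the module $\pi_2(K_w)$ is not even finitely generated over the group
ring, and the interval group is a finitely presented group of the kind first
found by Stallings \cite{Stallings}.

Both proofs use a representation of $G([1,w])$ over Laurent polynomials and a
congruence modulo $2$ satisfied by its matrices. We never need the
representation to be faithful, and we use no computer calculations. The
representation is a version of the Burau representation with Squier's unitary
form \cite{Squier}, built from the description of the absolute order by Wall
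\cite{Wall} and by Brady and Watt \cite{BW02}. The idea of disproving finiteness
properties with large spheres in an apartment of a Euclidean building comes from
the theory of arithmetic groups over function fields, see \cite{BuxW}; the
spheres themselves resemble those of Bestvina and Brady \cite{BB}. In type $E_8$
we combine this idea with the chain argument of Smith theory.

The classes that our theorems do not reach are listed in Section~\ref{SecOpen}.

\section{A representation of interval groups}\label{SecRep}

\subsection{Intervals and interval groups}

Let $W$ act irreducibly as a finite reflection group on a Euclidean space $V$ of
dimension $n$. Let $T$ be its set of reflections. Roots are normalised by
$(\alpha,\alpha)=2$, and $s_\alpha$ is the reflection in $\alpha$. The
reflection length $\ell_T(u)$ is the dimension of $\Mov(u)=(1-u)V$
\cite[Lemma~2]{Carter}. We write $u\preceq v$ if
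$\ell_T(u)+\ell_T(u^{-1}v)=\ell_T(v)$.

An element $w$ is \emph{quasi-Coxeter} if it is a product of $n$ reflections
that generate $W$. Then $\ell_T(w)=n$. We fix such an element and put
$[1,w]=\{u\mid u\preceq w\}$. The group $G=G([1,w])$ has a generator $\bs u$ for
each $u\in[1,w]$, and a relation $\bs u\bs v=\bs r$ whenever $u,v,r\in[1,w]$,
$uv=r$ and $\ell_T(u)+\ell_T(v)=\ell_T(r)$. We give $G$ the word metric for
these generators. The complex $K_w$ has one $k$-cell for each $k$-tuple of
non-trivial elements whose product lies in $[1,w]$ and whose lengths add up.

\subsection{The representation}

Let $q$ be an indeterminate. Define bilinear forms
\[
\chi(x,y)=(x,(1-w)^{-1}y),\qquad h(x,y)=\chi(x,y)+q\,\chi(y,x),
\]
and extend them to Laurent polynomials and series. We have
$\chi(x,y)+\chi(y,x)=(x,y)$, so $\chi$ is non-degenerate on every subspace of
$V$. Let $x\mapsto\bar x$ be the substitution $q\mapsto q^{-1}$ and put
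$\langle x,y\rangle=h(\bar x,y)$. An element of $GL(V[q^{\pm1}])$ is
\emph{unitary} if it preserves $\langle\ ,\ \rangle$. The \emph{degree} of a
vector or matrix is the highest exponent of $q$ in it.

For a subspace $U\subseteq V$, define $\rho_U(x)=x-y$, where $y\in U[q^{\pm1}]$
is determined by
\[
\chi(z,y)=h(z,x)\quad\text{for all }z\in U.
\]
Let $u_U$ be the value of $\rho_U$ at $q=1$. For a non-zero $\alpha\in V$ we
write $\rho_\alpha=\rho_{\R\alpha}$, so that
\begin{equation}\label{EqLine}
\rho_\alpha(x)=x-\frac{h(\alpha,x)}{\chi(\alpha,\alpha)}\,\alpha .
\end{equation}
At $q=1$ this is the orthogonal reflection in $\alpha$.

\begin{lemma}\label{LemRho}
Let $U,U_1,U_2$ be subspaces of $V$.
\begin{itemize}
\item[(a)] If $\chi(U_2,U_1)=0$, then
$\rho_{U_1}\rho_{U_2}=\rho_{U_1\oplus U_2}$. Otherwise $\rho_{U_1}\rho_{U_2}$
has degree $2$.
\item[(b)] $\rho_U$ is unitary, with determinant $(-q)^{\dim U}$. Replacing
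$\chi$ by its transpose and $q$ by $q^{-1}$ replaces $\rho_U$ by $\rho_U^{-1}$.
\item[(c)] $u_U$ is orthogonal, $\Mov(u_U)=U$ and $u_V=w$. The map $\rho_U$ acts
on $U$ as $q\,u_U$, and $\rho_U\rho_\alpha\rho_U^{-1}=\rho_{u_U\alpha}$ for
$0\neq\alpha\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\rho_U=1-P_U-qQ_U$, where $P_U,Q_U:V\to U$ are given by
$\chi(z,P_Ux)=\chi(z,x)$ and $\chi(z,Q_Ux)=\chi(x,z)$ for $z\in U$. The map
$Q_U$ is onto, with kernel $\{x\mid\chi(x,U)=0\}$.

(a) The coefficient of $q^2$ in the product is $Q_{U_1}Q_{U_2}$, which vanishes
exactly when $\chi(U_2,U_1)=0$. In that case $U_1\cap U_2=0$. Write
$\rho_{U_2}x=x-y_2$ and $\rho_{U_1}(x-y_2)=x-y_2-y_1$. For $z\in U_2$ we have
$\chi(z,y_1+y_2)=\chi(z,y_2)=h(z,x)$. For $z\in U_1$ we have
$\chi(z,y_1)=h(z,x-y_2)=h(z,x)-\chi(z,y_2)$. This proves the formula.

(b) By (a), $\rho_U$ is a product of $\dim U$ maps $\rho_\alpha$, so it suffices
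to treat lines. There the claims follow from \eqref{EqLine}, using
$h(\alpha,\alpha)=(1+q)\chi(\alpha,\alpha)$ and
$\overline{h(\alpha,x)}=q^{-1}h(\bar x,\alpha)$.

(c) The map $u_U$ is a product of reflections, and $(1-u_U)x$ is the vector
$y\in U$ with $\chi(z,y)=(z,x)$ for all $z\in U$. This gives the first three
claims. On $U$ we have $\rho_U=-qQ_U=q\,u_U$. The last claim follows from
\eqref{EqLine}, since $\rho_U$ is unitary and sends $\alpha$ to $q\,u_U\alpha$.
\end{proof}

We call a sequence of roots $(\gamma_1,\dots,\gamma_k)$ \emph{ordered} if
$\chi(\gamma_j,\gamma_i)=0$ for all $i<j$.

\begin{proposition}\label{PropRep}
The following hold.
\begin{itemize}
\item[(a)] The product $s_{\gamma_1}\cdots s_{\gamma_k}$ is a reduced
decomposition of an element of $[1,w]$ if and only if
$(\gamma_1,\dots,\gamma_k)$ is ordered. The element is then $u_U$, where $U$ is
the span of the $\gamma_i$. In particular, the element
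$\bs s_{\gamma_1}\cdots\bs s_{\gamma_k}$ of $G$ depends only on $U$.
\item[(b)] The rule $\rho(\bs u)=\rho_{\Mov(u)}$ defines a unitary
representation $\rho$ of $G$.
\end{itemize}
\end{proposition}

\begin{proof}
If the sequence is ordered, its product is $u_U$ by Lemma~\ref{LemRho}(a). With
$U'=\{y\mid\chi(y,U)=0\}$ we have $w=u_Uu_{U'}$, and the two factors have
lengths $k$ and $n-k$.

Conversely, extend the given decomposition to a reduced decomposition of $w$,
and let $U_i$ be the span of $\gamma_i,\dots,\gamma_n$. Suppose that
$s_{\gamma_i}\cdots s_{\gamma_n}=u_{U_i}$, which holds for $i=1$. Then
$s_{\gamma_{i+1}}\cdots s_{\gamma_n}=u_{U'}$ with
$U'=\{y\in U_i\mid\chi(y,\gamma_i)=0\}$. Comparing moved spaces gives
$U'=U_{i+1}$, and (a) follows by induction. Part (b) follows from (a) and
Lemma~\ref{LemRho}.
\end{proof}

\subsection{Lattices}

Let $\OO=\R[[q^{-1}]]$. From now on, a \emph{lattice} in $V((q^{-1}))$ is an
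$\OO$-submodule spanned by a basis. The standard lattice is $\Lambda_0=\OO V$.

\begin{lemma}\label{LemLattice}
The following hold.
\begin{itemize}
\item[(a)] If $\Lambda$ is a lattice with
$q^m\OO U\subseteq\Lambda\subseteq q^m\Lambda_0$, then
$\rho_U\Lambda=\Lambda+q^{m+1}\OO U$. In particular,
$\Lambda_0\subseteq\rho_U\Lambda_0\subseteq q\Lambda_0$.
\item[(b)] If $M$ is a product of matrices $\rho(\bs s)$ with $s\in T$, and
$M\Lambda_0\subseteq q\Lambda_0$, then $M=\rho(\bs u)$ for a unique
$u\in[1,w]$. If $u,v,r\in[1,w]$ and $\rho(\bs u)\rho(\bs v)=\rho(\bs r)$, then
$\bs u\bs v=\bs r$.
\item[(c)] If $M$ is unitary, then
$M\Lambda_0=\{y\mid\deg\langle Mx,y\rangle\leq1\text{ for all }x\in V[[q]]\}$.
If moreover $q^{-R}\Lambda_0\subseteq M\Lambda_0\subseteq q^R\Lambda_0$, then
all exponents of $q$ in $M$ lie in $[-R,R]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $\rho_U$ sends $q^m\OO U$ onto $q^{m+1}\OO U$, and $\rho_U-1$ sends
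$\Lambda$ into $q^{m+1}\OO U$.

(b) By (a), every initial subproduct of $M$ sends $\Lambda_0$ into
$M\Lambda_0$, and so has degree at most $1$. By Lemma~\ref{LemRho}(a) and
induction, the sequence of roots is ordered. For uniqueness and for the second
claim, evaluate at $q=1$ and compare determinants.

(c) The form $q^{-1}h$ has an invertible matrix over $\OO$. This gives the first
claim for $M=1$, and hence in general. The inclusion
$M\Lambda_0\subseteq q^R\Lambda_0$ gives $\deg M\leq R$. The other inclusion
gives $\deg\langle Mx,y\rangle\leq R+1$ for $x\in V$ and $y\in\Lambda_0$, so
$\deg\bar M\leq R$.
\end{proof}

\section{Non-Garside results}\label{SecGarside}

In this section we prove Theorem~\ref{ThmA}. We first show that, under
non-positive curvature, two given tuples can commute in only finitely many ways
up to conjugacy. We then find infinitely many ways in type $D_6(a_2)$, and use
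$\rho$ to tell them apart in every larger interval group.

\subsection{Commuting tuples}

An action of $\Gamma$ on a metric space $X$ is \emph{proper} if
$\{g\mid d(o,go)\leq R\}$ is finite for all $o\in X$ and $R\geq0$. We use the
following result of Lang \cite[Propositions~3.1 and~3.7]{Lang}. Let $X$ be
injective, and let $\Delta(X)$ be the set of functions $f:X\to\R$ with
$f(x)+f(y)\geq d(x,y)$ for all $x,y$. Then there is an
$\mathrm{Isom}(X)$-equivariant map $p:\Delta(X)\to X$ with
$d(p(f),p(f'))\leq\sup|f-f'|$.

\begin{lemma}\label{LemTuples}
Let $\Gamma$ act properly and coboundedly by isometries on a space $X$ that is
injective or complete {\rm CAT(0)}. Let $S,S'$ be finite tuples in $\Gamma$, and
let $S_N=g_NSg_N^{-1}$, $N\geq0$, be conjugates of $S$ whose entries commute
with those of $S'$. Then there are $N<N'$ and an element $z\in\Gamma$
centralising $S'$ such that $zS_Nz^{-1}=S_{N'}$.
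\end{lemma}

\begin{proof}
Fix $o\in X$ and $R$ such that the entries of $S$ and $S'$ move $o$ by at most
$R$. The entries of $S_N$ move $x_N=g_No$ by at most $R$. We claim that some
point $y_N$ is moved by at most $R$ by the entries of both $S_N$ and $S'$.

In the CAT(0) case, the points moved by at most $R$ by all entries of $S'$ form
a non-empty closed convex set, which is invariant under $S_N$. Let $y_N$ be the
projection of $x_N$ to this set. The projection is $1$-Lipschitz and commutes
with $S_N$, which proves the claim.

In the injective case, let $|b|$ be the word length on $B=\langle S'\rangle$,
and put
\[
f(x)=d(x_N,o)+\inf_{b\in B}\bigl(d(x,bx_N)+R|b|\bigr).
\]
Since $d(bx_N,b'x_N)\leq2d(x_N,o)+R|b|+R|b'|$, we have $f\in\Delta(X)$. If $s$
is an entry of $S'$, then $|f(sx)-f(x)|\leq R$ by reindexing the infimum. If $s$
is an entry of $S_N$, the same bound holds because
$d(sx,bx_N)=d(x,bs^{-1}x_N)$. So we may take $y_N=p(f)$.

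By coboundedness, there are $k_N\in\Gamma$ with $d(k_No,y_N)$ bounded. The
entries of the tuples $k_N^{-1}(S_N,S')k_N$ move $o$ by a bounded amount. By
properness two of these tuples are equal, and we take $z=k_{N'}k_N^{-1}$.
\end{proof}

\subsection{The class $D_6(a_2)$}

Let $W$ be simply laced, with root lattice $L$. The roots of $n$ reflections
that generate $W$ and have product $w$ form a basis of $L$. They are ordered, so
$\chi$ has an integral triangular matrix in this basis. By \eqref{EqLine},
$\rho(G)$ preserves $L[q^{\pm1}]$.

Suppose that some $u\preceq w$ is of class $D_6(a_2)$. This means that
$U=\Mov(u)$ has an orthonormal basis $e_1,e_2,e_3,f_1,f_2,f_3$ such that the
sums and differences of two distinct basis vectors are roots, and $u$ acts by
\[
e_1\mapsto e_2\mapsto e_3\mapsto-e_1,\qquad
f_1\mapsto f_2\mapsto f_3\mapsto-f_1 .
\]
The $D_6$ root lattice has no proper even overlattice. Hence the vectors of
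$L\cap U$ have integer coordinates in this basis.

Since $u=u_U$, the form $\chi$ is given on $U$ by $(1-u)^{-1}=(1+u+u^2)/2$.
Therefore $\chi(e_i,f_j)=\chi(f_j,e_i)=0$, and
\[
\chi(e_i,e_j)=\chi(f_i,f_j)=
\begin{cases}1/2&\text{if }i\geq j,\\-1/2&\text{if }i<j.\end{cases}
\]
Put $\alpha_i=e_i+f_i$, $\beta_i=e_i-f_i$, $\sigma=e_1-e_2$ and
$\sigma'=f_1-f_2$. In $G$, define
\[
\bs a_i=\bs s_{\alpha_i},\qquad\bs b_i=\bs s_{\beta_i},\qquad
\bs c=\bs s_\sigma\bs s_{\sigma'} .
\]

\begin{lemma}\label{LemRelations}
Each $\bs a_i$ commutes with each $\bs b_j$, and
\[
\bs c\bs a_1\bs c^{-1}=\bs a_1^{-1}\bs a_2\bs a_1,\qquad
\bs c\bs a_2\bs c^{-1}=\bs a_1,\qquad
\bs c\bs a_3\bs c^{-1}=\bs a_3 .
\]
\end{lemma}

\begin{proof}
We use Proposition~\ref{PropRep}(a). The form $\chi$ vanishes in both orders on
the pairs $(\alpha_i,\beta_j)$, $(\sigma,\alpha_3)$ and $(\sigma',\alpha_3)$,
which gives the commutation relations. Put $\mu=e_1+f_2$, $\mu'=e_2+f_1$ and
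$\bs d=\bs s_\mu\bs s_{\mu'}$. The four sequences
\[
(\alpha_1,\sigma,\sigma'),\quad(\sigma,\sigma',\alpha_2),\quad
(\alpha_2,\mu,\mu'),\quad(\mu,\mu',\alpha_1)
\]
are ordered and have the same span. So
$\bs a_1\bs c=\bs c\bs a_2=\bs a_2\bs d=\bs d\bs a_1$. Eliminating $\bs d$ gives
the two remaining relations.
\end{proof}

\begin{proposition}\label{PropD6}
The conclusion of Theorem~\ref{ThmA} holds whenever $W$ is simply laced and
$[1,w]$ contains an element of class $D_6(a_2)$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ has such an action. Choose $k\geq1$ such that $\Gamma$
contains the $k$th powers of the $\bs a_i$, the $\bs b_i$ and $\bs c$. Put
\[
S=(\bs a_1^k,\bs a_2^k,\bs a_3^k),\qquad
S'=(\bs b_1^k,\bs b_2^k,\bs b_3^k),\qquad
S_N=\bs c^{kN}S\bs c^{-kN}.
\]
By Lemma~\ref{LemRelations}, the entries of $S_N$ lie in
$\langle\bs a_1,\bs a_2,\bs a_3\rangle$ and so commute with $S'$. Apply
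Lemma~\ref{LemTuples} and project to $G$. We get $N<N'$ and $z\in G$ such that
$z$ centralises $S'$ and $y=\bs c^{-kN'}z\bs c^{kN}$ centralises $S$.

Over $\R(q)$, the image of $\rho(\bs a_i^k)-1$ is the line spanned by
$\alpha_i$. So $\rho(y)\alpha_i=\lambda_i\alpha_i$ for some scalars $\lambda_i$.
As $\rho(y)^{\pm1}$ preserve $L[q^{\pm1}]$, each $\lambda_i$ is a unit of
$\Z[q^{\pm1}]$, and thus $\bar\lambda_i=\lambda_i^{-1}$. Since $\rho(y)$ is
unitary and $h(\alpha_i,\alpha_j)\neq0$, the $\lambda_i$ have a common value
$\lambda$. In the same way, $\rho(z)$ multiplies each $\beta_j$ by a unit.

Let $U_+$ be the span of the $\alpha_i$ over $\R[q^{\pm1}]$. For $x\in U_+$ we
have $h(\sigma,x)=h(\sigma',x)$, so
\[
\rho(\bs c)x=x-h(\sigma,x)(\alpha_1-\alpha_2).
\]
Here $h(\sigma,\alpha_1)=q$, $h(\sigma,\alpha_2)=-1$ and $h(\sigma,\alpha_3)=0$.
In particular, $\rho(\bs c)$ preserves $U_+$, and $\rho(z)$ acts on $U_+$ as
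$\lambda\rho(\bs c)^d$ with $d=k(N'-N)>0$. Moreover,
\[
\rho(\bs c)^d(\alpha_2-\alpha_3)=\alpha_2-\alpha_3+
\bigl(1-q+\dots+(-q)^{d-1}\bigr)(\alpha_1-\alpha_2).
\]
Now consider the root
$e_2-e_3=\frac12(\alpha_2-\alpha_3)+\frac12(\beta_2-\beta_3)$. Its image under
$\rho(z)$ lies in $(L\cap U)[q^{\pm1}]$. But the $e_1$-coordinate of this image
is $\frac12\lambda(1-q+\dots+(-q)^{d-1})$, which is not in $\Z[q^{\pm1}]$. This
is a contradiction.
\end{proof}

\subsection{The other classes}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The Carter diagram $\Delta_{3,6}$ of $D_6(a_2)$ is a $4$-cycle with one further
vertex attached to each of two opposite corners. We refer to the diagrams in
\cite[Section~2.3]{BHNR}. The diagram $\Delta_{3,6}$ is an induced subdiagram of
$\Delta_{m,n}$ for $3\leq m\leq n/2$, and of $E_7(a_2)$, $E_7(a_3)$, $E_7(a_4)$,
$E_8(a_2)$ and $E_8(a_3)$. The diagrams $E_8(a_4)$, $E_8(a_5)$ and $E_8(a_6)$
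contain $E_7(a_3)$ as an induced subdiagram, while $E_8(a_7)$ and $E_8(a_8)$
contain $E_7(a_4)$.

In each case, take the corresponding six reflections in the bipartite
decomposition of $w$. Their roots form an ordered sequence, so their product $u$
lies in $[1,w]$. By \cite{Carter}, they generate a group of type $D_6$, in which
$u$ consists of two negative $3$-cycles. So Proposition~\ref{PropD6} applies.
\end{proof}

\section{Non-finiteness results}\label{SecFinite}

We now prove Theorem~\ref{ThmB}. Our strategy is as follows. We construct large
spheres in $G$ whose images under $\rho$ are flat in the space of lattices. A
congruence modulo $2$ keeps the whole orbit of $G$ far from the centres of these
spheres. It follows that they cannot be filled at any bounded scale.

\subsection{The elements in types $H_4$ and $E_8$}

Let $\HH$ be the quaternions, with orthonormal basis
$(e_1,e_2,e_3,e_4)=(1,\mathrm i,\mathrm j,\mathrm k)$. Let $Q$ be the root
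lattice spanned by the $24$ vectors $\pm e_i\pm e_j$, $i\neq j$. Its dual is
$Q^*=\Z^4\cup(\Z^4+\zeta)$, where $\zeta=\frac12(1+\mathrm i+\mathrm j+\mathrm k)$.
Left multiplication by $\zeta$ preserves $Q$ and $Q^*$, and $\zeta^2-\zeta+1=0$.

\subsubsection*{Type $H_4$}

Put $V=\HH$ and $A=\Z[\tau]$, where $\tau=(1+\sqrt5)/2$. The $24$ units of $Q^*$
and the element $\frac12(\tau+\tau^{-1}\mathrm i+\mathrm j)$ generate a binary
icosahedral group. Multiplying this group on the right by $1+\mathrm i$ gives a
root system of type $H_4$. It contains all $\pm e_i\pm e_j$, as well as
$\frac12(1+\sqrt5\,\mathrm i+\mathrm j-\mathrm k)$. Let $L$ be its $A$-span, and
let $\iota$ be the identity of $V$.

Left multiplication by $\zeta$ preserves the root system, so it defines an
element $w\in W$. Let $W'$ be generated by the reflections of a reduced
decomposition of $w$. A product of two reflections of $W$ has order $1$, $2$,
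$3$ or $5$. If $W'$ were reducible then, as $w$ has no real eigenvalue, it would
have two dihedral factors, each containing a rotation of order $6$. This is
impossible, so $W'$ is of type $A_4$, $D_4$ or $H_4$. The characteristic
polynomial of a signed permutation of at most five letters is not divisible by
$(x^2-x+1)^2$. Hence $W'=W$, and $w$ is quasi-Coxeter. It is proper since it has
order $6$.

\subsubsection*{Type $E_8$}

Put $V=\HH\oplus\HH$, $A=\Z$ and
\[
L=\{(x_+,x_-)\in Q^*\oplus Q^*\mid x_+-x_-\in Q\}.
\]
This is the $E_8$ root lattice, and $W$ is its isometry group. Let $w$ be left
multiplication by $\zeta$ on both summands. Its characteristic polynomial is
$(x^2-x+1)^4$, so it is the quasi-Coxeter element $E_8(a_8)$ \cite{Carter}. Let
$\iota=1\oplus(-1)$, an element of $W$ that commutes with $w$.

\medskip
In both types, a solution of $w^2-w+1=0$ in $W$ is a regular element of order
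$6$, and all solutions are conjugate \cite[Theorem~4.2]{Springer}. So it
suffices to treat the elements just defined. Since $(1-w)^{-1}=w$, we have
$\chi(x,y)=(x,wy)$. Hence $\chi(L,L)\subseteq A$, and $\rho(G)$ preserves
$L[q^{\pm1}]$. Conjugation by $\iota$ permutes $[1,w]$ and induces an isometric
automorphism of $G$, again written $\iota$, with
$\rho(\iota g)=\iota\rho(g)\iota$. On each summand $\HH$ we have
\begin{equation}\label{EqEps}
\chi(e_i,e_j)=\tfrac12\varepsilon_{ij},\qquad\varepsilon_{ii}=1,\qquad
\varepsilon_{ij}=-\varepsilon_{ji}=\pm1\quad(i\neq j).
\end{equation}

\subsection{Flat spheres}

We first work in one summand $\HH$. For $I\subseteq\{1,2,3,4\}$, let $V_I$ be
the span of the $e_i$ with $i\in I$, and write $\rho_I=\rho_{V_I}$. Let
$C=\{a\in\R^4\mid\min_ia_i=0\}$, and put $|a|=\max_ia_i$ for $a\in C$. For an
integer point $a\in C$ with $|a|=m$, let $I_j=\{i\mid a_i\geq j\}$ and define
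\[
g_a^+=\rho_{I_m}\cdots\rho_{I_2}\rho_{I_1},\qquad
g_a^-=\rho_{I_m}^{-1}\cdots\rho_{I_2}^{-1}\rho_{I_1}^{-1}.
\]
For $a\in\Z^4$ let $\Lambda_a=\bigoplus_iq^{a_i}\OO e_i$. Finally, put
$J(y)=\sum_iq^{-1}h(e_i,y)e_i$. This is a linear automorphism of
$\HH((q^{-1}))$ that preserves $\Lambda_0$.

\begin{lemma}\label{LemFlat}
Let $a$ be an integer point of $C$.
\begin{itemize}
\item[(a)] We have $g_a^+\Lambda_0=\Lambda_a$ and $Jg_a^-\Lambda_0=\Lambda_{-a}$.
\item[(b)] Let $a'\in C$ be obtained from $a$ by adding $1$ to one coordinate.
Then each of $(g_a^+)^{-1}g_{a'}^+$ and $(g_{a'}^-)^{-1}g_a^-$ has the form
$\rho_\gamma$. Here $\gamma$ is of the form $e_i\pm e_j$ with $i\neq j$ if
$|a'|=|a|$, and of the form $e_i$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{LemRho}(b), transposing $\chi$ and inverting $q$ exchanges $g_a^+$
and $g_a^-$. This operation preserves the form of \eqref{EqEps}.

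(a) The first formula follows from Lemma~\ref{LemLattice}(a) by induction on
$m$. By the symmetry, $g_a^-$ sends $\HH[[q]]$ to
$\bigoplus_iq^{-a_i}\R[[q]]e_i$. Lemma~\ref{LemLattice}(c) now gives
$g_a^-\Lambda_0=\{y\mid\deg h(e_i,y)\leq1-a_i\text{ for all }i\}$, which is the
second formula.

(b) By the symmetry it suffices to treat $g^+$. Let $k\notin I$ and
$|I|\leq2$. Then $\rho_{I\cup\{k\}}=\rho_I\rho_\gamma$, where $\gamma$ spans
$\{x\in V_{I\cup\{k\}}\mid\chi(x,V_I)=0\}$. We have $\gamma=e_k$ if $I$ is
empty, and $\gamma=e_k-\varepsilon_{ki}e_i$ if $I=\{i\}$. If $I=\{i,j\}$, then
$\gamma=e_k-\varepsilon_{ki}e_i$ when
$\varepsilon_{kj}=\varepsilon_{ki}\varepsilon_{ij}$, and
$\gamma=e_k-\varepsilon_{kj}e_j$ otherwise. In particular, $u_{V_I}$ is a signed
permutation of the $e_i$ whenever $|I|\leq3$.

Suppose that $a_k$ increases from $j-1$ to $j$. This replaces $I_j$ by
$I_j\cup\{k\}$, which has at most three elements, and changes no other set. So
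it inserts a factor $\rho_\gamma$ after $\rho_{I_j}$, with $\gamma$ as above.
The set $I_j$ is empty exactly when $|a'|>|a|$. Since
$\gamma\in V_{I_{j-1}}\subseteq\dots\subseteq V_{I_1}$, Lemma~\ref{LemRho}(c)
moves this factor to the right end of the product. This changes $\gamma$ only by
a signed permutation.
\end{proof}

Triangulate $\R^n$ by the hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$. The
simplices are the chains $v_0<\dots<v_k\leq v_0+(1,\dots,1)$ in $\Z^n$, for the
coordinatewise order. For $N\geq1$ define a subcomplex $\Sigma_N$, and matrices
$g_v$ for its vertices $v$, as follows.
\begin{itemize}
\item In type $H_4$, let $\Sigma_N=\{a\in C\mid|a|=N\}$ and $g_a=g_a^+$. Put
$d=2$.
\item In type $E_8$, let $\Sigma_N=\{(a,-b)\mid a,b\in C,\ |a|+|b|=N\}$ and
$g_{(a,-b)}=g_a^+\oplus g_b^-$. Put $d=5$.
\end{itemize}
Let $\mathcal E$ be the quotient of $\R^n$ obtained by dividing each factor
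$\R^4$ by its diagonal. It has dimension $d+1$. The projection to $\mathcal E$
maps $\Sigma_N$ homeomorphically onto the boundary of a convex neighbourhood of
$0$. So $\Sigma_N$ is a $d$-sphere.

Let $D=g_{(N,0,\dots,0)}$. This matrix acts as $\rho_{e_1}^N$ on the first
summand and trivially on the second, if there is one.

\begin{proposition}\label{PropSphere}
There are elements $\gamma_v\in G$, one for each vertex $v$ of $\Sigma_N$, such
that $D\rho(\gamma_v)=g_v$ and $\iota\gamma_v=\gamma_v$, and such that
$\gamma_v$ and $\gamma_{v'}$ are at distance $1$ whenever $v$ and $v'$ are
adjacent.
\end{proposition}

\begin{proof}
Let $v<v'$ be an edge, and put $M=g_v^{-1}g_{v'}$. By Lemma~\ref{LemFlat}(a),
$M\Lambda_0\subseteq q\Lambda_0$. We claim that $M$ is a product of matrices
$\rho(\bs s)$ with $s\in T$. Pass from $v$ to $v'$ one coordinate at a time and
apply Lemma~\ref{LemFlat}(b). If $|a|$ does not change, then neither does $|b|$,
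and every factor is $\rho_\gamma$ for a root $\gamma=e_i\pm e_j$ in one summand.

Otherwise we are in type $E_8$, and $|a|$ increases by $1$ while $|b|$ decreases
by $1$. Then exactly one factor in each summand belongs to a basis vector.
Factors from different summands commute, so we can make these two factors
adjacent. By Lemma~\ref{LemRho}(a), their product is
\[
\rho_{(e_i,0)}\,\rho_{(0,e_j)}=\rho_{(e_i,e_j)}\,\rho_{(e_i,-e_j)},
\]
and $(e_i,\pm e_j)$ are roots of $L$. This proves the claim.

By Lemma~\ref{LemLattice}(b), $M=\rho(\bs u_{vv'})$ for a unique
$u_{vv'}\in[1,w]$, and $\bs u_{vv'}\bs u_{v'v''}=\bs u_{vv''}$ for every
triangle $v<v'<v''$. Each $u_{vv'}$ commutes with $\iota$, because $M$ does. As
$\Sigma_N$ is simply connected, we may define the $\gamma_v$ by
$\gamma_{(N,0,\dots,0)}=1$ and $\gamma_{v'}=\gamma_v\bs u_{vv'}$.
\end{proof}

\subsection{The congruence obstruction}

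\begin{lemma}\label{LemCongruence}
Let $E$ act on each summand $\HH$ as a power of $q$. Let $g\in G$ and $R\geq0$,
and suppose that
\[
q^{-R}\Lambda_0\subseteq ED\rho(g)\Lambda_0\subseteq q^R\Lambda_0 .
\]
Then $N\leq4R+1$.
\end{lemma}

\begin{proof}
The matrix $M=ED\rho(g)$ is unitary, so by Lemma~\ref{LemLattice}(c) its
exponents lie in $[-R,R]$. Therefore the $A[q^{\pm1}]$-module
\[
\mathcal M=ED\,L[q^{\pm1}]=M\,L[q^{\pm1}]
\]
is generated by vectors whose exponents lie in $[-R,R]$.

For $x=\sum x_ie_i\in\HH$ put
\[
\xi(x)=2\chi(e_1,x)=x_1-x_2-x_3-x_4,\qquad
\eta(x)=2\chi(x,e_1)=x_1+x_2+x_3+x_4 .
\]
These functionals induce an isomorphism $Q^*/Q\to\F_2^2$. Put $f=\xi+q\eta$ and
$f'=\xi-\eta$. By \eqref{EqLine} we have $\rho_{e_1}x=x-f(x)e_1$, and so
\begin{equation}\label{EqEigen}
f\circ\rho_{e_1}^N=(-q)^Nf,\qquad f'\circ\rho_{e_1}^N=f' .
\end{equation}
All congruences below are modulo $2$.

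\emph{Type $H_4$.} Here $A/2A=\F_4$ and
$Q\otimes A\subseteq L\subseteq Q^*\otimes A$. For $x\in Q^*\otimes A$ we have
$(x,x)\equiv\xi(x)^2+\xi(x)\eta(x)+\eta(x)^2$, as one sees by writing $x$ as an
$A$-combination of $e_1$ and $\zeta$ modulo $Q\otimes A$. For $x\in L$ we have
$(x,x)\equiv0$. Also $L\neq Q\otimes A$, since $L$ contains a root with a
coordinate $\frac12$. So the image of $L$ in $\F_4^2$ is a line
$\eta=\omega\xi$ with $\omega\in\F_4\setminus\F_2$. Thus
$(1+\omega)f\equiv(1+\omega q)f'$ on $L[q^{\pm1}]$, and $f'\not\equiv0$ there.
By \eqref{EqEigen},
\[
(1+\omega)f(y)\equiv q^N(1+\omega q)f'(y)\qquad\text{for all }y\in\mathcal M .
\]
Choose one of the above generators $y$ with $f'(y)\not\equiv0$. Modulo $2$, the
right side has degree at least $N+1-R$, and the left side has degree at most
$R+1$. Hence $N\leq2R$.

\emph{Type $E_8$.} For $(x_+,x_-)\in L[q^{\pm1}]$ we have $f(x_+)\equiv f(x_-)$
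and $f'(x_+)\equiv f'(x_-)$, and neither functional vanishes identically modulo
$2$. By \eqref{EqEigen}, there is an integer $e$, determined by $E$, such that
\[
f'(y_+)\equiv q^ef'(y_-),\qquad f(y_+)\equiv q^{N+e}f(y_-)
\qquad\text{for all }(y_+,y_-)\in\mathcal M .
\]
A generator with $f'(y_-)\not\equiv0$ gives $|e|\leq2R$. A generator with
$f(y_-)\not\equiv0$ gives $|N+e|\leq2R+1$. Hence $N\leq4R+1$.
\end{proof}

\subsection{The complex of lattices}

Let $\BB$ be the simplicial complex whose vertices are the lattices in
$V((q^{-1}))$, and whose simplices are the chains
$M_0\subsetneq\dots\subsetneq M_k\subseteq qM_0$. It is a triangulation of the
extended Bruhat--Tits building, and has dimension $n$. The map $\iota$ acts on
$\BB$, and a simplex that it preserves is fixed vertexwise. For lattices
$\Lambda\subseteq\Lambda'$, let $\BB[\Lambda,\Lambda']$ be the full subcomplex
on the lattices between them. We include proofs of two standard facts.

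\begin{lemma}\label{LemContractible}
The complexes $\BB[\Lambda,\Lambda']$ and $\BB$ are contractible. If $\Lambda$
and $\Lambda'$ are $\iota$-invariant, then the fixed subcomplex
$\BB[\Lambda,\Lambda']^\iota$ is contractible too.
\end{lemma}

\begin{proof}
The map $F(M)=q^{-1}M+\Lambda$ is a simplicial self-map of
$\BB[\Lambda,\Lambda']$. For a simplex $M_0\subset\dots\subset M_k$ and each
$j$, we have
\[
F(M_j)\subseteq\dots\subseteq F(M_k)\subseteq M_0\subseteq\dots\subseteq M_j
\subseteq qF(M_j).
\]
These simplices give a prism homotopy from the identity to $F$, and a power of
$F$ is constant. If $\Lambda$ is invariant, then $F$ preserves the fixed
subcomplex. Finally, $\BB$ is an increasing union of complexes
$\BB[\Lambda,\Lambda']$.
\end{proof}

The \emph{leading monomial} of a non-zero vector in $\HH((q^{-1}))$ is $q^me_i$,
where $m$ is its degree and $i$ is the least index at which this degree occurs.
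For a lattice $\Lambda$ in $\HH((q^{-1}))$, let $\kappa_i(\Lambda)$ be the
largest $m$ such that $q^me_i$ is the leading monomial of a vector in $\Lambda$.
This defines $\kappa(\Lambda)\in\Z^4$.

\begin{lemma}\label{LemKappa}
The map $\kappa$ is order-preserving, with
$\kappa(q\Lambda)=\kappa(\Lambda)+(1,1,1,1)$ and $\kappa(\Lambda_a)=a$. If
$m\leq\kappa_i(\Lambda)\leq m'$ for all $i$, then
$q^m\Lambda_0\subseteq\Lambda\subseteq q^{m'}\Lambda_0$.
\end{lemma}

\begin{proof}
Only the inclusion $q^m\Lambda_0\subseteq\Lambda$ needs an argument. Every
monomial of degree at most $m$ is the leading monomial of a vector in $\Lambda$.
Cancelling leading terms one after another writes any vector of degree at most
$m$ as a convergent sum of vectors in $\Lambda$, and $\Lambda$ is closed.
\end{proof}

We define a map $\pi:\BB^\iota\to\mathcal E$, affine on simplices, as follows.
In type $H_4$ it sends a vertex $M$ to the class of $\kappa(M)$. In type $E_8$
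an invariant lattice splits as $M_+\oplus M_-$, and $\pi$ sends it to the class
of $(\kappa(M_+),\kappa(JM_-))$. By Lemma~\ref{LemFlat}(a), the map
$v\mapsto g_v\Lambda_0$ embeds $\Sigma_N$ in $\BB^\iota$, and its composite with
$\pi$ is the projection $\Sigma_N\to\mathcal E$.

\subsection{Proof of Theorem~\ref{ThmB}}

All chains have coefficients in $\F_2$. Let $C_*(R)$ be the chain complex
spanned by the tuples $(g_0,\dots,g_k)$ in $G$ of diameter at most $R$. We use
Brown's criterion \cite[Theorem~2.2]{Brown}: if $G$ is of type $\FP_m$, then for
each $R$ there is $R'\geq R$ such that every reduced $k$-cycle of $C_*(R)$ with
$k<m$ bounds in $C_*(R')$.

Suppose that $G$ is of type $\FP_3$ in type $H_4$, or of type $\FP_8$ in type
$E_8$. By Proposition~\ref{PropSphere}, the sum of the top simplices of
$\Sigma_N$, with their vertices in increasing order, gives a $d$-cycle
$z\in C_d(1)$. All its tuples are fixed by $\iota$. Put $\nu=1+\iota$, so that
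$\nu z=0$ and $\nu^2=0$. By Brown's criterion there is an integer $R$,
\emph{independent of $N$}, and there are chains in $C_*(R)$ with
\begin{align*}
&\partial c_3=z&&\text{in type }H_4,\\
&\partial c_6=z,\quad\partial c_7=\nu c_6,\quad\partial c_8=\nu c_7
&&\text{in type }E_8 .
\end{align*}
We now fix $N>4R+5$.

\medskip
\emph{Step 1: a chain map to $\BB$.} For a tuple $\sigma=(g_0,\dots,g_k)$, put
$M_i=D\rho(g_i)\Lambda_0$ and $Y(\sigma)=\BB[\bigcap_iM_i,\sum_iM_i]$. Let $Y$
be the union of the $Y(\sigma)$ over all tuples of diameter at most $R$. It is
$\iota$-invariant. By Lemma~\ref{LemLattice}(a), for every vertex $M$ of $Y$
there is $g\in G$ with
\begin{equation}\label{EqNear}
q^{-R}M\subseteq D\rho(g)\Lambda_0\subseteq q^RM .
\end{equation}

We construct an $\iota$-equivariant chain map $\theta:C_*(R)\to C_*(Y)$, with
$\theta(\sigma)$ supported in $Y(\sigma)$, by induction on $k$. Put
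$\theta(g)=D\rho(g)\Lambda_0$. Send each tuple that comes from a simplex of
$\Sigma_N$ to the corresponding simplex of $\BB$. For any other tuple $\sigma$
fixed by $\iota$, fill $\theta(\partial\sigma)$ in $Y(\sigma)^\iota$. For one
tuple $\sigma$ in each remaining orbit, fill $\theta(\partial\sigma)$ in
$Y(\sigma)$, and extend equivariantly. The fillings exist by
Lemma~\ref{LemContractible}. Then $\theta z$ is the fundamental cycle of the
embedded sphere $\Sigma_N\subseteq Y^\iota$.

\medskip
\emph{Step 2: the cycle $\theta z$ bounds in $Y^\iota$.} In type $H_4$ we have
$Y^\iota=Y$ and $\theta z=\partial\theta c_3$.

In type $E_8$, put $d_j=\theta c_j$. Since $\iota$ permutes the simplices
outside $Y^\iota$ freely,
\[
\ker\nu=C_*(Y^\iota)\oplus\nu C_*(Y).
\]
The chain $\nu d_8$ is a cycle in the contractible $8$-dimensional complex
$\BB$, so it is zero. Hence $d_8=f_8+\nu p_8$, with $f_8\in C_8(Y^\iota)$ and
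$p_8\in C_8(Y)$. Taking boundaries gives $\nu(d_7+\partial p_8)=\partial f_8$,
and both sides vanish because the above sum is direct. So
$d_7+\partial p_8=f_7+\nu p_7$, with $f_7$ supported in $Y^\iota$. The same
argument gives $d_6+\partial p_7=f_6+\nu p_6$, with $f_6$ supported in
$Y^\iota$. Taking boundaries once more gives
$\theta z+\partial f_6=\nu\partial p_6$. Again both sides vanish, so
$\theta z=\partial f_6$.

\medskip
\emph{Step 3: the contradiction.} The cycle $\pi(\theta z)$ generates
$H_d(\mathcal E\setminus\{0\};\F_2)$. By Step~2, the image under $\pi$ of some
simplex of $Y^\iota$ contains $0$. Let $M$ be the smallest vertex of that
simplex. By Lemma~\ref{LemKappa}, each coordinate of $\kappa$ increases by at
most $1$ from $M$ to any other vertex. So, on each summand, the four coordinates
at $M$ differ from one another by at most $1$. By Lemma~\ref{LemKappa} again,
and since $J\Lambda_0=\Lambda_0$, there is a matrix $E$, acting on each summand
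as a power of $q$, such that $\Lambda_0\subseteq EM\subseteq q\Lambda_0$. With
$g$ as in \eqref{EqNear}, we get
\[
q^{-R}\Lambda_0\subseteq ED\rho(g)\Lambda_0\subseteq q^{R+1}\Lambda_0 .
\]
Lemma~\ref{LemCongruence} gives $N\leq4R+5$, contrary to the choice of $N$. This
proves (a) and (b).

A group with a classifying space with finite skeleta is of type $\FP_m$ for all
$m$. Since $K_w$ is a finite complex with fundamental group $G$, the last
assertion of Theorem~\ref{ThmB} follows. \qed

\section{Open questions}\label{SecOpen}

Our results show that the two questions of the introduction have negative
answers in general. They do not settle them class by class, and the following
remain open.

\begin{itemize}
\item[(a)] Is the interval group a Garside group for $D_n(a_1)$, $E_6(a_1)$,
$E_6(a_2)$, $E_7(a_1)$ and $E_8(a_1)$? These are the only proper simply laced
classes not covered by Theorem~\ref{ThmA}. The same question remains for
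$F_4(a_1)$, and for the classes of type $H_4$ that are covered neither by
Theorem~\ref{ThmB} nor by the lattice criterion of \cite{BHNR}.

\item[(b)] For which other classes is $K_w$ aspherical? In particular, is it
aspherical in type $D_n$? Theorem~\ref{ThmA} does not exclude this.

\item[(c)] Do the groups of Theorems~\ref{ThmA} and~\ref{ThmB} embed in Garside
groups? The properties that we use as obstructions do not pass to subgroups.

\item[(d)] What is the largest $m$ for which the interval group of $E_8(a_8)$ is
of type $\FP_m$? We have shown that $m\leq7$.

\item[(e)] The questions of \cite[Section~4]{BHNR} on the word and conjugacy
problems, the centre, torsion and parabolic subgroups are not addressed here.
\end{itemize}

\end{document}
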